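# Spontaneous quantum anomalous Hall effect in a Bose-Fermi mixture on the hexagonal lattice: a proof beyond mean-field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spinless bosons and fermions on a uniform hexagonal optical lattice, with real hoppings and on-site interactions only. A quantum anomalous Hall state was predicted for this mixture by mean-field theory, but numerical work has since disfavored the underlying mechanism. We prove that the same Hamiltonian has such a state in a different regime, where the boson filling is large and the boson hopping is frustrated. For any nonzero interaction ratio, the ground state breaks time reversal spontaneously, and the boson phase fluctuations give the composite fermions a Haldane mass. The fermionic momentum distribution has Chern number $\pm1$. The Středa Hall coefficient equals $\pm1/h$ up to an arbitrarily high power of a small parameter. All bounds are uniform in the size of the system.

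## I. Introduction

The quantum anomalous Hall (QAH) effect, introduced by Haldane [1], has been observed in magnetic topological insulators, and his model has been realized in a driven optical lattice [2]. A harder question is whether interactions can generate the effect from a time-reversal-invariant Hamiltonian. Raghu *et al.* [3] found such a state in the mean-field theory of spinless fermions with first- and second-neighbor repulsion on the hexagonal lattice. Zhang, Fan and Liu [4] proposed to obtain these repulsions from a Bose-Fermi mixture, whose strong-coupling particles are composite fermions [5]. Their prediction rests on the same mean-field theory.

Exact diagonalization and density-matrix renormalization group studies have since found charge and bond order in place of that phase [6], although one study supports it [7]. The strongest numerical evidence for an interaction-driven QAH effect concerns quadratic band touchings on other lattices [8]. Other proposals use spinor mixtures [9], two fermion species [10] or magnetic textures [11]. The closest of these, Ref. [9], treats the bosons in mean-field theory. We know of no proof of a spontaneous QAH state in a Bose-Fermi mixture.

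In this paper we give one for the Hamiltonian of Ref. [4]. Frustrated bosons order in a chiral $120^\circ$ pattern, as in shaken triangular lattices [12]. The fermions couple only to the density, so a static phase pattern does not affect them. A fermion dressed by its boson cloud, however, hops with the average of a phase factor. In a chiral state the phase fluctuations are skewed, and this average is complex. We show that it produces Haldane's flux pattern. Polarons are known to inherit a Hall response from a bath that is already a Chern insulator [13]. Here no topological band is put in.

The paper is organized as follows. Section II gives the model and the result. Section III derives the effective Hamiltonian of the composite fermions with error bounds. Section IV establishes the QAH effect and the symmetry breaking. Section V discusses signatures and limitations.

## II. Bose-Fermi mixture on the hexagonal lattice

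The Hamiltonian is

$$
\begin{aligned}
H={}&-\sum_{\langle ij\rangle}(J_{B,1}b_i^\dagger b_j+J_{F,1}f_i^\dagger f_j+{\rm h.c.})-\sum_{\langle\langle ij\rangle\rangle}(J_{B,2}b_i^\dagger b_j+J_{F,2}f_i^\dagger f_j+{\rm h.c.})\\
&+\sum_i\Big[\tfrac V2n_i(n_i-1)-\mu n_i+Un_im_i-\mu_Fm_i\Big],
\end{aligned}\tag{1}
$$

with $n_i=b_i^\dagger b_i$ and $m_i=f_i^\dagger f_i$. The sample has $L\times L$ unit cells and open boundaries. We halve $J_{B,2}$ on the outermost bonds, so that this term is a sum over the elementary triangles $T$ of the sublattices $A$ and $B$. Second-neighbor bonds are oriented along vectors $\mathbf b_1,\mathbf b_2,\mathbf b_3$ that sum to zero. As a probe, we allow Peierls phases in the fermion hopping, with flux $\phi$ per unit cell. At $\phi=0$, $H$ is real in the occupation basis and hence time-reversal invariant. Its ground-state energy is $E$.

We take $V>0$ and $J_{B,2}<0$, and write $\alpha=U/V$, $t=J_{F,2}/J_{F,1}$ and $\mu=V(\bar n-\frac12)+U/2$. The number $\bar n$ sets the boson filling and need not be an integer. In the energy unit $(V\bar n|J_{B,2}|)^{1/2}$,

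$$
V=g^2,\qquad \bar n|J_{B,2}|=g^{-2},\qquad J_{F,1}=\varepsilon,\qquad \mu_F=U\bar n+\varepsilon(\nu_0+\nu).
$$

It is convenient to allow all integers $n_i=-i\partial/\partial\theta_i$, with $b_i=e^{-i\theta_i}\sqrt{\max(n_i,0)}$. Sites with $n_i<0$ are frozen, and resetting them to $\lfloor\bar n\rfloor$ lowers the energy. The ground states are therefore unchanged. Up to a constant,

$$
H=H^0+\varepsilon\hat h+H',\qquad H^0=\sum_iK_i+g^{-2}\sum_Tu_T,\tag{2}
$$

$$
K_i=\tfrac{g^2}2(n_i+a_i)^2,\qquad a_i=\alpha(m_i-\tfrac12)-\bar n,\qquad u_T=\tfrac12\Big|\sum_{i\in T}e^{i\theta_i}\Big|^2 .
$$

The quadratic operator $\hat h$ contains the fermion hoppings and $-(\nu_0+\nu)\sum m_i$. The remainder $H'=\sum H'_{ij}$ contains $J_{B,1}$ and the difference between $b_i^\dagger b_j$ and $\bar ne^{i(\theta_i-\theta_j)}$.

We use three observables.

- The order parameter $\mathcal O$ is the average over triangles of $o_T=\pm\frac2{3\sqrt3}\sum_{(ij)\in T}\sin(\theta_i-\theta_j)$, with $+$ on $A$ and $-$ on $B$. This boson loop current is odd under time reversal, and $|o_T|\le1$.
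- $\rho_F$ is the number of fermions per unit cell.
- $\varrho(\mathbf k)$ is the fermionic one-body density matrix in the two normalized sublattice plane waves on an $r\times r$ window, averaged over the position of the window.

A *low-energy state* is any state with $\langle H\rangle\le E+\varepsilon^2L^2$.

**Theorem.** *Fix $\alpha\ne0$, $0<|t|<1/3$ and an integer $p\ge20$, and put $r=\lceil g^{-p}\rceil$. For every sufficiently small $g$ there are numbers $\nu_0$ and $\Delta$, with $cg^4\le\Delta\le Cg^3$, and Haldane band projections $P_\pm(\mathbf k)$ with Chern numbers $\mathcal C_+=-\mathcal C_-\in\{1,-1\}$, for which the following holds. Let*

$$
e^{-1/g}\le\varepsilon\le g^{120p},\qquad \bar n\ge\varepsilon^{-3},\qquad \bar n|J_{B,1}|\le\varepsilon^3,\qquad|\nu|\le\Delta/4,\tag{3}
$$

*and let $L$ be sufficiently large.*

*(a) At $\phi=0$ every ground state has $\langle\mathcal O^2\rangle\ge0.9$. There are time-reversed states $\Psi_\pm$ of total energy $E+O(L^{-2})$ with $\pm\langle\mathcal O\rangle\ge0.9$.*

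*(b) At $\phi=0$ every low-energy state has $\rho_F=1+O(g^{2p})$ and, for all $\mathbf k$,*

$$
\Big\|\varrho(\mathbf k)-\tfrac{1+\langle\mathcal O\rangle}2P_+(\mathbf k)-\tfrac{1-\langle\mathcal O\rangle}2P_-(\mathbf k)\Big\|\le Cg .\tag{4}
$$

*In particular, the occupied eigenvector of $\varrho$ in $\Psi_\pm$ has Chern number $\mathcal C_\pm$.*

*(c) For $g^p\le|\phi|\le g^{18}$ there is a number $\nu_\phi$ such that, if $|\nu-\nu_\phi|\ge g^p$, every low-energy state has*

$$
\langle\mathcal O\rangle=\sigma+O(g^2),\qquad \frac{2\pi(\rho_F-1)}{\phi}=\mathcal C_\sigma+O(g^p).\tag{5}
$$

*The sign $\sigma$ is the one for which $\mathcal C_\sigma\phi(\nu-\nu_\phi)>0$.*

The ratio in (5) is the Středa Hall conductance in units of $1/h$. The region (3) has nonempty interior and lies in the strong interaction limit $|J|\ll V,|U|$.

Throughout, $c,C>0$ depend only on $\alpha,t,p$, and $o(1)$ refers to $g\to0$. A *negligible* quantity is at most $e^{-c/g^2}$. Rectangles are understood in lattice coordinates, and a subscript on an operator keeps the terms inside a region. We use the lengths

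$$
R=\lceil g^{-10p}\rceil,\qquad \ell=R^4,\qquad R_*=\lceil e^{2/g}\rceil,
$$

so that $\varepsilon\le R^{-11}$. Finally, $|\sqrt{\max(n,0)/\bar n}-1|\le|n-\bar n|/\bar n$ and (3) give

$$
|\langle\psi,H'_{ij}\psi'\rangle|\le\varepsilon^{5/2}\|\psi\|_{ij}\|\psi'\|_{ij},\qquad\|\psi\|_{ij}^2=\langle\psi,(1+K_i+K_j)\psi\rangle.\tag{6}
$$

## III. The effective Hamiltonian for composite fermions

Subsections A–C concern one triangular sublattice.

### A. Defects of the boson phase

Call $T$ *regular* if $u_T\le a$. We fix $a$ so small that, when $u_T\le2a$, the three oriented phase differences are within $1/8$ of $2\pi\sigma/3$ for one chirality $\sigma=\pm1$. Regular triangles that share a bond have equal chirality. Let $N$ count the irregular triangles. Let $e_0$ be the ground-state energy per site of $-\frac{g^2}2\nabla^2+g^{-2}\sum u_T$ on the infinite lattice. A Gaussian trial state gives $e_0\le C$.

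**Lemma 1.** *On every rectangle $Q$, with a negligible $\tau$,*

$$
H_Q^0\ge(e_0-\tau)|Q|+cg^{-2}N-C|\partial Q| .
$$

*Proof.* By the diamagnetic inequality we may set $a_i=0$. In the Feynman–Kac formula the angles are independent Brownian motions on $[0,\beta]$ with uniform starting points. Take $\beta$ integer. Let $I_{T,n}$ indicate that $T$ is irregular at some time in $[n-1,n]$. For $S\subset\{1,\dots,\beta\}$ and $\lambda=cg^{-2}$, put

$$
F_S(T)=\exp\Big(-g^{-2}\!\int_0^\beta u_T+2\lambda\sum_{n\in S}I_{T,n}\Big).
$$

Assign weights $F_S$ or $1$ periodically to the triangles, and let the pressure be the limit of $\log\mathbb E\prod F$ per triangle. It does not depend on the boundary conditions.

The pressure is at most the average of the pressures of the uniform assignments. To see this we reflect in several directions, following Frank and Lieb [14]. The product measure is reflection positive across each lattice line. The chessboard estimate [15] in one direction bounds the pressure by an average over patterns generated by reflecting a single strip. Such a pattern is a sequence of weights that depends only on the coordinate along the strip. A strip at $60^\circ$ meets each entry of the sequence twice in succession, so reflecting it doubles all run lengths. Iteration gives arbitrarily wide uniform stripes with unchanged proportions, which proves the claim.

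For the uniform assignment $F_S$, each time step outside $S$ is an operator of norm $e^{-e_0}$ per site. In a step in $S$, $I_{T,n}=1$ requires that $u_T\ge a/2$ throughout, or that an angle of $T$ moves by more than a fixed amount. In the first case the potential compensates $2\lambda$. The second has probability at most $Ce^{-c'/g^2}$. For small $c$, the Schur test bounds the norm of this step by $2$ per site. The pressure of $F_S$ is thus at most $-\beta e_0/2+C|S|$.

Now tile the plane with copies of $Q$, and give weight $1$ to the triangles between them. This yields

$$
\log\mathbb E\prod_{T\subset Q}F_{S_T}(T)\le\sum_{T\subset Q}(-\beta e_0/2+C|S_T|).
$$

Use $e^{\lambda I}\le1+e^{-\lambda}e^{2\lambda I}$, expand the product, and let $\beta\to\infty$. The result is $H_Q^0-\lambda N\ge\sum_{T\subset Q}(e_0/2-e^{C-\lambda})$. ∎

### B. A convex comparison model

If $u_T\le2a$ throughout $Q$, we can write uniquely

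$$
\theta_i=\Theta+\sigma(\mathbf K\cdot\mathbf r_i+gx_i),\qquad\sum_ix_i=0 .\tag{7}
$$

Here $\mathbf K\cdot\mathbf b_a\equiv2\pi/3$, and the oriented bond differences $y_b$ of $x$ obey $|gy_b|\le1/8$. They sum to zero around each triangle, so

$$
g^{-2}u_T=\tfrac12\sum_{b\in T}W_0(y_b),\qquad W_0(y)=g^{-2}\big[1-\cos gy+\sqrt3\,(gy-\sin gy)\big].
$$

This identity holds for all real $x$. Define $W$ by $W(0)=W'(0)=0$ and $W''=\max(W_0'',\frac12)$. Then $W\ge W_0$, with equality for $|gy|\le1/4$, and $\frac12\le W''\le2$. On the space $\sum x_i=0$, let

$$
H^c_Q=-\tfrac12\nabla_x^2+\tfrac12\sum_{T\subset Q}\sum_{b\in T}W(y_b),
$$

with ground-state energy $E_Q$ and ground-state expectation $\langle\cdot\rangle_Q$. Wrapping the ground-state density onto the angles raises neither the kinetic nor the potential energy. Products of such states show that

$$
E_Q\ge e_0|Q|-Cg^{-2}|\partial Q|.\tag{8}
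$$

Let $\mathsf L$ be the graph Laplacian of $Q$, and let $\bar x_\Lambda$ be the mean of $x$ on $\Lambda$. Let $W_o$ be the odd part of $W$, and $V_o$ the odd part of the potential.

**Lemma 2.** *Let $Q$ be a large square.*

*(i) Suppose $|F''(v,v)|\le M\,v\cdot\mathsf Lv$ and $|F'v|^2\le M|Q|\,v\cdot\mathsf Lv$ everywhere, for all $v$. If $\omega(H^c_Q)\le E_Q+\delta|Q|$ and $M\delta\le1$, then*

$$
|\omega(F)-\langle F\rangle_Q|\le9\sqrt{M\delta}\,|Q| .
$$

*The function $F$ may depend on commuting operators of other degrees of freedom.*

*(ii) In the ground state, the centered sixth moment of $y_b$ is at most $C$, and ${\rm Var}\,\bar x_\Lambda\le C|\Lambda|^{-1/2}$.*

*(iii) $\langle V_o\rangle_Q\le-cg^2|Q|$.*

*Proof.* We use two results from Ref. [16]. Marginals of log-concave functions are log-concave (Prékopa). If a density is a Gaussian times a log-concave function, then the centered absolute moments of order at least one of a linear function are bounded by the Gaussian ones (Brascamp and Lieb).

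(i) The Hessian of the potential is at least $\mathsf L/4$. After adding $\lambda F+4M|Q|\lambda^2$, the potential is jointly convex in $(x,\lambda)$ for $|\lambda|\le1/(8M)$. By Trotter's formula and Prékopa's theorem, the ground-state energy is then convex in $\lambda$. It lies above its tangent at zero, so

$$
H^c_Q+\lambda(F-\langle F\rangle_Q)\ge E_Q-4M|Q|\lambda^2 .
$$

Take $\lambda=\pm\sqrt{\delta/M}/8$. Commuting operators are treated in their joint eigenspaces.

(ii) The potential is $x\cdot\mathsf Lx/8$ plus a convex function. After division by the harmonic ground state, the harmonic semigroup is a linear substitution followed by a Gaussian average, so it preserves log-concavity. By Trotter's formula, the ground-state density is a Gaussian of covariance $\mathsf L^{-1/2}$ times a log-concave function. The Gaussian variance of $y_b$ is at most $\sqrt2$. For $\bar x_\Lambda$, bound $\mathsf L$ below by the square-lattice Laplacian, whose heat kernel without the zero mode is at most $C/s$. The variance is then at most $C\int_0^\infty s^{-1/2}\min(|\Lambda|^{-1},s^{-1})\,ds$.

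(iii) Let $\psi$ be the even ground state of $H_Q^c-V_o$, with energy $E^e\le C|Q|$. The variational principle gives $\langle V_o\rangle_Q\le E_Q-E^e$.

Call a site with its six neighbors a star. By Markov's inequality, there is a positive density of disjoint stars on which $\psi$ has bounded kinetic energy and bounded $\langle y_b^2\rangle$. When the six differences at the center $i$ are bounded, $\partial V_o/\partial x_i=gq_i+O(g^3)$, where

$$
q_i=\tfrac{\sqrt3}2\sum_a\big[(x_i-x_{i-\mathbf b_a})^2-(x_{i+\mathbf b_a}-x_i)^2\big].
$$

The square roots of the joint densities of these differences lie in a fixed compact subset of $L^2(\mathbb R^6)$, and $q_i\neq0$ almost everywhere. Hence $\langle\vartheta q_i^2\rangle\ge c$ for a fixed smooth cutoff $\vartheta\geq0$ of large enough radius.

Transport $\psi$ unitarily for a time $s$ along the commuting flows $\dot x_i=-\vartheta q_i$. The even part of the energy is stationary at $s=0$, and second derivatives in $s$ are at most $C|Q|$. Thus $E_Q\le E^e+(-cgs+Cs^2)|Q|$. Take $s$ to be a small multiple of $g$. ∎

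### C. The induced flux

Choose a Lipschitz function of $u_T$ that is $0$ below $a$ and $1$ above $2a$. Let $\chi$ and $\bar\chi$ be the cosine and sine of $\frac\pi2\min(1,\Sigma)$, where $\Sigma$ is the sum of this function over $T\subset Q$. Then $\bar\chi^2\le N$ and $|\nabla\chi|^2+|\nabla\bar\chi|^2\le CN$. The localization identity for $\chi^2+\bar\chi^2=1$ therefore costs an energy of at most $CN$. On the support of $\chi$ the coordinates (7) apply.

Take the unique positive ground state of $-\frac{g^2}2\nabla^2+g^{-2}\sum u_T$ on a torus of side $\lceil e^{1/g^2}\rceil$. By Lemma 1 its density of irregular triangles is negligible. For a rectangle $Q$ with sides at most $R_*^{15}$, restrict this state to $Q$, localize it with the $\sigma=+$ part of $\chi$, normalize, and trace out $\Theta$. We call the result the *reference state* on $Q$.

Up to negligible errors, its energy is at most $e_0|Q|$, and its law for the differences of $x$ is independent of $Q$ and invariant under translations and $120^\circ$ rotations. We denote this law by $\langle\cdot\rangle_*$ and omit the negligible errors. The symmetries give $\langle y_b\rangle_*=0$.

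**Lemma 3.** *(i) If $\Lambda,\Lambda'$ are intersecting rectangles or single sites, with sides at most $R_*$, then*

$$
\langle(\bar x_\Lambda-\bar x_{\Lambda'})^2\rangle_*\le C\min(|\Lambda|,|\Lambda'|)^{-1/2}.
$$

*(ii) The number $\eta=\langle e^{i\alpha gy_b}\rangle_*$ satisfies $|\eta-1|\le Cg^2$ and $cg^4\le|{\rm Im}\,\eta|\le Cg^3$.*

*Proof.* Take $Q$ of side $R_*^{15}$ and put $D=\bar x_\Lambda-\bar x_{\Lambda'}$. Consider the functions $D$, $D^2$, $y_b$, $y_b^6$ and $W_o(y_b)$. Cut off the even powers smoothly outside the range allowed by $|gy_b|\le1/8$.

For each function, any signed sum of its translates satisfies Lemma 2(i) with $M\le Cg^{-2}R_*^5$. By (8), the reference state has $\delta\le Cg^{-2}R_*^{-15}$. Hence $\langle\cdot\rangle_*$ and $\langle\cdot\rangle_Q$ differ by at most $R_*^{-4}$ in mean absolute value over the translates.

Choose a translate at which both $D$ and $D^2$ agree to this order. Since $\langle D\rangle_*=0$, Lemma 2(ii) gives (i). In the same way $\langle y_b^6\rangle_*\le C$. Lemma 2(iii) gives $\langle W_o(y_b)\rangle_*\le-cg^2$. Since $W_o=\frac{\sqrt3}6gy^3+O(g^3|y|^5)$, we obtain $\langle y_b^3\rangle_*\le-cg$. Finally,

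$$
{\rm Im}\,\eta=-\tfrac16\alpha^3g^3\langle y_b^3\rangle_*+O(g^5).\qquad∎
$$

Define $z=\langle e^{i\alpha g(x_i-\bar x_\Lambda)}\rangle_*$ for a square $\Lambda$ of side $R_*$ with corner $i$. Then $|z-1|\le Cg$. By Lemma 3(i), any rectangle containing $i$ with sides between $R$ and $R_*$ gives the same value up to $CR^{-1/2}$.

### D. Decoupling of the composite fermions

We now include both sublattices. Write $\boldsymbol\sigma=(\sigma_A,\sigma_B)$, and let $\sigma_i$ be the chirality of the sublattice of $i$. In the coordinates (7), the kinetic energy of each sublattice is

$$
\sum_iK_i=\frac{g^2}{2|Q|}\Big(-i\partial_\Theta+\sum_ia_i\Big)^2+\tfrac12\big|-i\nabla_x+\sigma g(a-\bar a)\big|^2,\tag{9}
$$

where $\bar a$ is the mean of the $a_i$. Extracting the factor $\exp(-ig\sum\sigma_ia_ix_i)$ from the wave function removes $a$ from the second term. This is a Lang–Firsov transformation [17]. It gives

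$$
f_i^\dagger f_j=e^{i\alpha g(\sigma_ix_i-\sigma_jx_j)}\,\tilde f_i^\dagger\tilde f_j ,\tag{10}
$$

where $\tilde f$ is the composite fermion.

Define the one-body operator $h_{\boldsymbol\sigma}$ from $\hat h$ by multiplying each first-neighbor hopping by $|z|^2$. Multiply each second-neighbor hopping along $\mathbf b_a$ by $\eta$ on a sublattice of chirality $+$, and by $\bar\eta$ on one of chirality $-$. Let $e_{\boldsymbol\sigma}$ be the free-fermion ground-state energy per unit cell. On rectangles with sides at least $R$, this energy changes by $O(1/R)$.

Let $\omega$ be any state and $\Omega$ a rectangle with sides at least $R^7$. Put

$$
\delta=\omega(H^0_\Omega)/|\Omega|-2(e_0-\tau)+C|\partial\Omega|/|\Omega|.
$$

By Lemma 1, $\delta\ge cg^{-2}\omega(N)/|\Omega|$. Cover $\Omega$, apart from boundary strips, with *boxes* $Q$ of side $\ell$. Cover each box with *tiles* $\Lambda$ of side $R$. On each tile set

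$$
v_i=\exp\{i\sigma_i[\alpha g(x_i-\bar x_\Lambda)-\arg z]\},
$$

with the mean taken on the sublattice of $i$. Localize each box with $\chi$, now including both sublattices, and let $p_{\boldsymbol\sigma}$ be the weights of the four chirality sectors. They differ in total by at most $\omega(N_Q)$ from the probabilities that $Q$ is regular with chiralities $\boldsymbol\sigma$.

**Lemma 4.** *There are one-body density matrices $0\le\gamma^{\boldsymbol\sigma}\le1$ on the tiles such that, for any family of disjoint pairs $(i,j)$, each inside a tile and possibly with $i=j$,*

$$
\frac1{|\Omega|}\sum_{(i,j)}\Big|\omega(f_i^\dagger f_j)-\sum_{\boldsymbol\sigma}p_{\boldsymbol\sigma}\langle v_i\bar v_j\rangle_*\gamma^{\boldsymbol\sigma}_{ij}\Big|\le C(R^{-1/2}+R^5\sqrt\delta).\tag{11}
$$

*The two sublattices are independent under $\langle\cdot\rangle_*$.*

*Proof.* In each box, discard the part $\bar\chi$, whose weight is at most $\omega(N_Q)$. Apply (10) and drop the first term of (9). By (8), the weighted excess of the two operators $H^c_Q$ over $2E_Q$ is at most

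$$
\omega(H_Q^0)-2e_0\ell^2+Cg^{-2}\ell+C\ell^2\omega(N_Q).
$$

Per site and averaged over boxes, this is at most $C(R^{-3}+\ell^2\delta)$.

Next measure each $\bar x_\Lambda$ with a Gaussian kernel of variance $1/R$. This leaves $\omega(f_i^\dagger f_j)$ unchanged. Since $|\nabla\bar x_\Lambda|=1/R$, it costs $1/(8R)$ per tile and sublattice, or $O(R^{-3})$ per site. Absorb the recorded values and $\arg z$ into the phases of the $\tilde f_i$. Then $f_i^\dagger f_j=v_i\bar v_j\tilde f_i^\dagger\tilde f_j$ up to a mean error $CR^{-1/2}$. Let $\gamma^{\boldsymbol\sigma}_{ij}$ be the expectation of $\tilde f_i^\dagger\tilde f_j$, averaged over the records.

Multiply the pairs by arbitrary coefficients of modulus at most one, and treat the Hermitian and anti-Hermitian parts of $\tilde f_i^\dagger\tilde f_j$ separately. In each part the fermion operators commute, because the pairs are disjoint. By the Poincaré inequality on a tile, Lemma 2(i) applies to the two sublattices with $M=CR^2$.

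We may therefore replace $v_i\bar v_j$ by $\langle v_i\bar v_j\rangle_Q$, with an error per site of $CR$ times the square root of the excess energy per site. When $M$ times the excess exceeds one, this bound is trivial. Concavity of the square root allows us to average it over records, sectors and boxes. Applying Lemma 2(i) to the reference state then replaces $\langle\cdot\rangle_Q$ by $\langle\cdot\rangle_*$, at a cost $CR^{-1/2}$. ∎

The hopping terms form finitely many families of disjoint pairs. On them, $\langle v_i\bar v_j\rangle_*$ equals $\eta$, $\bar\eta$ or $|z|^2+O(R^{-1/2})$. Also $C\varepsilon R^5\sqrt\delta\le\delta/2+C'\varepsilon R^{-1/2}$. Hence every state satisfies

$$
\frac{\omega(H^0_\Omega+\varepsilon\hat h_\Omega)}{|\Omega|}\ge2e_0+\frac\delta2+\varepsilon\,\overline{\sum_{\boldsymbol\sigma}p_{\boldsymbol\sigma}\frac{{\rm tr}\,h_{\boldsymbol\sigma}\gamma^{\boldsymbol\sigma}}{R^2}}-C\varepsilon R^{-1/2}-C\frac{|\partial\Omega|}{|\Omega|},\tag{12}
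$$

where the bar averages over tiles. There is a matching upper bound.

**Lemma 5.** *For each $\boldsymbol\sigma$ and each rectangle $\Lambda$ with sides between $R$ and $R_*$, there is a state with*

$$
\langle H_\Lambda^0+\varepsilon\hat h_\Lambda\rangle\le(2e_0+\varepsilon e_{\boldsymbol\sigma}+C\varepsilon R^{-1/2})|\Lambda|+C .
$$

*In this state each $\theta_i$ is within $Cg$ of $\sigma_i\mathbf K\cdot\mathbf r_i$ in root mean square.*

*Proof.* Put $x$ in the reference state on each sublattice. Put the $\tilde f$, rephased by $\arg z$, in the Slater ground state of $h_{\boldsymbol\sigma}$ on $\Lambda$. For each $\Theta$ use a wave packet of width $g$ around zero, multiplied by $\exp(-i\Theta\langle\sum a_i\rangle)$. The fermion number on a sublattice has variance at most $|\Lambda|$, so the first term of (9) is at most $C$. Equation (10) gives the fermion energy, and Lemma 3(i) gives the last statement. ∎

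## IV. The quantum anomalous Hall effect in the mixture

### A. Haldane bands and the Chern number

Set $\nu_0=3t\,{\rm Re}\,\eta$. Let $s(\mathbf k)$ be the first-neighbor structure factor, so that $|s|^2=3+2\sum_a\cos\mathbf k\cdot\mathbf b_a$. At $\phi=0$,

$$
h_{\boldsymbol\sigma}(\mathbf k)=-t\,{\rm Re}\,\eta\,|s|^2-\nu+\begin{pmatrix}\sigma_Ad&-|z|^2s\\-|z|^2\bar s&\sigma_Bd\end{pmatrix},\qquad d=-2t\,{\rm Im}\,\eta\sum_a\sin\mathbf k\cdot\mathbf b_a .\tag{13}
$$

At the two Dirac points $d=\pm\Delta$, with $\Delta=3\sqrt3|t\,{\rm Im}\,\eta|$. Lemma 3 gives $cg^4\le\Delta\le Cg^3$. We take $|\nu|\le\Delta/2$ in this subsection and the next.

For $\boldsymbol\sigma=(\pm,\mp)$, which we label simply $\pm$, Eq. (13) is Haldane's model. Its eigenvalues are

$$
-t\,{\rm Re}\,\eta\,|s|^2-\nu\pm\sqrt{|z|^4|s|^2+d^2}.
$$

They are at distance at least $\Delta/3$ from zero. For $|s|\ge\Delta^{2/3}$ this follows from $|t|<1/3$, and otherwise from $|d|=\Delta(1+o(1))$. The masses at the two Dirac points have opposite signs, so the lower-band projections $P_\pm$ have opposite Chern numbers of modulus one [1].

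The fermions select these two sectors. Let $e_D$ be the energy at $d=\nu=0$. The square root gives $e_\pm\le e_D-\nu-c\Delta^2$. For $\sigma_A=\sigma_B$, the function $d$ shifts both bands and integrates to zero. The occupations then change only where $|s|\le C\Delta$, so $e_{\boldsymbol\sigma}\ge e_D-\nu-C\Delta^3$. The sectors with equal chiralities therefore cost at least $cg^8$ more per cell.

Gauge transformations on squares of side $|\phi|^{-1/2}$ show that a flux moves the energies $e_{\boldsymbol\sigma}$ and the spectra by at most $C|\phi|^{1/2}$. The gap and the selection thus persist for $|\phi|\le g^{18}$.

Tile the sample with the states of Lemma 5 on squares of side $R_*$, and compare with (12). Low-energy states have bounded kinetic energy per site, so $H'$ contributes only $O(\varepsilon^{5/2})$ per site by (6). We obtain

$$
E/L^2=2e_0+\varepsilon\min_\pm e_\pm+O(\varepsilon R^{-1/2}).\tag{14}
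$$

In every low-energy state we also obtain $\delta\le C\varepsilon$ and

$$
\overline{\sum_{\boldsymbol\sigma}p_{\boldsymbol\sigma}\Big[R^{-2}{\rm tr}\,h_{\boldsymbol\sigma}\gamma^{\boldsymbol\sigma}-\min_\pm e_\pm\Big]}\le CR^{-1/2}.\tag{15}
$$

The equal-chirality sectors thus have mean weight at most $Cg^{-8}R^{-1/2}$. On a regular triangle $|o_T|\ge1-Cu_T$, and the mean of $u_T$ is $O(g^2)$. Therefore $\langle\mathcal O\rangle=\bar p_+-\bar p_-+O(g^2)$.

To prove (4), let $\phi=0$ and impose periodic boundary conditions on a tile. This changes the energy by $O(R)$. The gap gives

$$
{\rm tr}\,h_\pm(\gamma-P_\pm)\ge\tfrac\Delta3\,{\rm tr}(\gamma-P_\pm)^2 .
$$

The function $P_\pm(\mathbf k)$ has Lipschitz constant $C/\Delta$. Its matrix elements at distances up to $r$ therefore differ from the periodic ones by at most $Cr/R$.

By (11) and (15), at each such displacement, $\omega(f_i^\dagger f_j)$ differs from $\sum_\pm p_\pm\langle v_i\bar v_j\rangle_*(P_\pm)_{ij}$ by at most $Cg^{-2}R^{-1/4}$ on average. Summing over $O(r^2)$ displacements gives an error $o(g)$. Windows that cross a tile boundary form a fraction $O(r/R)$.

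The factor $\langle v_i\bar v_j\rangle_*$ amounts to multiplying the plane waves by $v$. Since $\langle|v_i-1|^2\rangle_*\le Cg^2$, this changes $\varrho$ by $O(g)$. The window replaces $P_\pm(\mathbf k)$ by its Fejér mean, with error $C\log r/(r\Delta)=o(g)$. This proves (4).

If $\pm\langle\mathcal O\rangle\ge0.9$, then $\|\varrho-P_\pm\|<1/2$ for all $\mathbf k$. The two eigenvalues stay separated along the straight line from $\varrho$ to $P_\pm$, so the Chern numbers agree.

### B. The Hall coefficient

The Středa formula [18] states that, while a gap of a finite-range one-body operator stays open, the number of states per cell below it is affine in the flux, with slope $\mathcal C/2\pi$. This fixes our sign convention for $\mathcal C$. Hence

$$
e_\pm(\phi,\nu)=e_\pm(\phi,0)-\nu\,(1+\mathcal C_\pm\phi/2\pi).
$$

Let $\nu_\phi$ be the point where these two lines cross. For $|\nu-\nu_\phi|\ge g^p$, the lower line has the sign $\sigma$ stated in (c), and the other is higher by at least $c|\phi|g^p$. By (15), the other sector has mean weight $O(g^{3p})$. This gives the first part of (5).

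Now use a low-energy state at $\nu$ as a trial state at $\nu\pm g^p$. Equation (14) gives

$$
\rho_F=1+\mathcal C_\sigma\phi/2\pi+O(g^{-p}R^{-1/2}).
$$

The error is $O(g^{4p})$, which proves (c). At $\phi=0$ the lines coincide, and the same argument gives the density in (b).

### C. Spontaneous breaking of time reversal

Estimates on the energy density cannot exclude very large domains of opposite chirality. To exclude them we prove an energy barrier for contours and convert it into a probability bound. This strategy follows Agmon's method [19] and the quantum Peierls condition of Yin and Lucas [20]. Their criterion treats perturbations of classical models with discrete spins. Here the continuous phases must also be matched across a contour, and the symmetry is antiunitary.

Let $\phi=0$, $e_*=2e_0+\varepsilon e_+$ and $w=\lceil g^{-11}/\varepsilon\rceil$. Divide the sample into *blocks* with sides $w$ or $w+1$. Let $\mathcal B^+$ be the block $\mathcal B$ enlarged by $w/10$ on each side, and put

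$$
Y_\sigma(\mathcal B)=w^{-2}\sum_{T\subset\mathcal B^+}\big(u_T/g+1-\sigma o_T\big).
$$

Fix a small constant $\kappa$, with $1/\kappa$ an integer. Below, $c$ and $C$ are independent of $\kappa$, while $o(1)$ may depend on it. A block is *good with label $\sigma$* if $Y_\sigma<\kappa$, and *bad* if it has no label. Good blocks that touch have the same label, because their enlargements overlap.

Let $\Gamma$ be a connected set of $|\Gamma|$ blocks, where contact at a corner counts. Its *collar* consists of the other blocks that touch it. Give the collar labels that are constant within each component of the complement of $\Gamma$. Define $X$ as a sum of piecewise linear functions with values in $[0,1]$, one for each block:

- For a block of $\Gamma$, the function is $0$ if $\min_\sigma Y_\sigma\ge\kappa$ and $1$ if $\min_\sigma Y_\sigma\le\kappa/2$.
- For a collar block labeled $\sigma$, it is $0$ if $Y_\sigma\le\kappa$ and $1$ if $Y_\sigma\ge2\kappa$.

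**Lemma 6.** *Every state $\omega$ supported on $X\le\kappa|\Gamma|$ has $\omega(H-E)\ge w|\Gamma|$.*

*Proof.* We first remove $H'$ near $\Gamma$, then bound the energy of the contour from below, and finally construct a state of lower energy.

*Step 1.* For a set $S$ of sites, let $K_S=\sum_{i\in S}K_i$, and let $S'$ be $S$ with its first and second neighbors. Reset the bosons in $S$ to the number state $\lfloor\bar n\rfloor$. The variational principle and (6) give

$$
K_S\le H-E+Cg^{-2}|S|+C\varepsilon^{5/2}K_{S'} .
$$

Since $|S'|\le10|S|$, iteration gives $K_S\le2(H-E)+Cg^{-2}|S|$.

Let $H'_\Gamma$ consist of the terms of $H'$ that touch the enlarged blocks of $\Gamma$ and its collar. Since $\varepsilon^{5/2}g^{-2}w^2=o(1)$,

$$
\sum_{H'_{ij}\in H'_\Gamma}\varepsilon^{5/2}(1+K_i+K_j)\le o(1)\,(H-E+|\Gamma|).\tag{16}
$$

It therefore suffices to lower the expectation of $H^\Gamma=H-H'_\Gamma$ by $3w|\Gamma|$.

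*Step 2.* Let $N'$ count the unit cells whose upward $A$ and $B$ triangles are regular with equal chirality. On a rectangle with sides between $w/6$ and $w+1$, Eq. (12) and the selection in Sec. IV A give

$$
H^0_\Omega+\varepsilon\hat h_\Omega-e_*|\Omega|\ge cg^{-2}N+c\varepsilon g^8N'-Cw .
$$

Here we used $\varepsilon R^{-1/2}w\le1$. The left side is also at least $g^{-2}\sum u_T-Cw^2$. Averaging the two bounds, with weight $g^{-3/2}/w$ on the second, gives the lower bound

$$
cg^{-2}\mathcal A-Cg^{-3/2}w,\qquad\mathcal A=N+\frac{N'}{gw}+\frac{g^{-3/2}}w\sum_Tu_T .\tag{17}
$$

If $\min_\sigma Y_\sigma(\mathcal B)\ge\kappa/2$, then $\mathcal A\ge c\sqrt\kappa\,w$ on $\mathcal B^+$. Indeed, suppose $\mathcal A<c_1\sqrt\kappa\,w$. Then $\sum u_T/g$ and $N'$ are both $o(w^2)$. Irregular triangles separate the two chiralities. By the isoperimetric inequality, all but $CN^2\le Cc_1^2\kappa w^2$ triangles of each sublattice share one chirality. The bound on $N'$ makes these two chiralities opposite. Then $Y_\sigma<\kappa/2$ for one $\sigma$ if $c_1$ is small, a contradiction.

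For $w/5\le j\le w/3$, let $\Omega_j$ be the set of cells within distance $j$ of $\Gamma$ in the maximum norm. It is a union of at most $C|\Gamma|$ rectangles of the above size. We sum (17) over them. The potential on their seams supplies the missing terms of $\mathcal A$, up to $o(w)$ per rectangle. At least $(1-\kappa)|\Gamma|$ blocks of $\Gamma$ have $\min_\sigma Y_\sigma\ge\kappa/2$. The terms of $H^\Gamma$ that touch $\Omega_j$ therefore have energy at least

$$
e_*|\Omega_j|+(c\sqrt\kappa-o(1))\,g^{-2}w|\Gamma| .\tag{18}
$$

*Step 3.* Measure the angles in the two rows just outside $\Omega_j$, using smooth kernels supported on intervals of length $g$. This costs at most $C$ per measured site.

The exterior has one part in each component of the complement of $\Gamma$, and $H^\Gamma$ does not couple these parts. Given the records, replace the exterior state by the product of its marginals on the parts. We may assume that these commute with fermion parity. Apply time reversal to every part labeled $-$. The exterior energy is unchanged by these operations.

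Divide the boundary of $\Omega_j$ into straight segments of length $\kappa^{-2}$, omitting pieces of length $O(\kappa^{-2})$ at the corners. Call a segment *smooth* if, after the reversals, its records lie within $g^{1/4}$ of the pattern $\sigma_i\mathbf K\cdot\mathbf r_i$ with $\boldsymbol\sigma=(+,-)$, up to one rotation on each sublattice.

A segment is smooth unless a triangle along it has $u_T>g^{2/3}$, or all its triangles on one sublattice have the wrong chirality. A collar block with $Y_\sigma\le2\kappa$ contains $o(w^2)$ triangles of the first kind and at most $2\kappa w^2$ of the second. At most $\kappa|\Gamma|$ collar blocks violate this condition. Averaging over $j$, we can choose $j$ so that the expected length of the non-smooth segments is at most $C\kappa w|\Gamma|$.

Now refill $\Omega_j$. Beyond a boundary layer of depth $1/\kappa$, use the states of Lemma 5 with $\boldsymbol\sigma=(+,-)$. Their seams cost $C$ per unit length. In the layer, use no fermions and wave packets of width $g$, with phases that cancel $a_i$. Center the packets on the same pattern. Behind a smooth segment, rotate the centers by an angle that decreases linearly with depth from the recorded rotation to zero.

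A smooth segment costs $Cg^{-2}/\kappa$, from the gradient and the two ends. This is $C\kappa g^{-2}$ per unit length. Other segments cost $Cg^{-2}$ per unit length. The corners and the widths of the packets contribute $o(1)g^{-2}w|\Gamma|$. The new terms touching $\Omega_j$ thus have energy at most

$$
e_*|\Omega_j|+(C\kappa+o(1))\,g^{-2}w|\Gamma| .
$$

For small $\kappa$, comparison with (18) gives a gain larger than $3w|\Gamma|$. ∎

Let $\Psi$ be a ground state, and put

$$
G=\exp[-g^{-2}\min(X,\kappa|\Gamma|)],\qquad G_0=e^{-\kappa|\Gamma|/g^2}.
$$

Since $(H-E)\Psi=0$, Lemma 6 gives

$$
\mathcal E:=\langle G\Psi,(H-E)G\Psi\rangle\ge w|\Gamma|\,\|(G-G_0)\Psi\|^2 .
$$

The eigenvalue equation also gives

$$
\mathcal E=\tfrac{g^2}2\langle\Psi,|\nabla G|^2\Psi\rangle+\langle G\Psi,H'_\Gamma G\Psi\rangle-{\rm Re}\langle G^2\Psi,H'_\Gamma\Psi\rangle .
$$

The function $G$ depends on at most $Cw^2|\Gamma|$ angles, and $|\partial_i\log G|\le1/w$. Conjugation by $G$ therefore changes the bound (6) only by a constant factor. With (16) we find $\mathcal E\le C|\Gamma|\,\|G\Psi\|^2+\mathcal E/2$. Thus $\|(G-G_0)\Psi\|\le\frac12\|G\Psi\|$, so $\|G\Psi\|\le2G_0$ and

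$$
{\rm Prob}(X=0)\le4e^{-2\kappa|\Gamma|/g^2}.\tag{19}
$$

Suppose that $\Gamma$ is a connected component of the bad blocks. In a square, each component of the complement of $\Gamma$ meets $\Gamma$ along a connected boundary. Its collar blocks therefore share a label. Hence $X=0$ for one of at most $2^{8|\Gamma|}$ labelings.

If two given blocks are not both good with the same label, some bad component contains one of them or separates them. That component lies within $C|\Gamma|$ blocks of one of the two. By (19), the probability of this event is at most

$$
\sum_{n\ge1}Cn^2C^ne^{-2\kappa n/g^2}=o(1),
$$

uniformly in $L$ and in the distance between the blocks. In a good block the mean of $o_T$ is within $C\kappa$ of the label. Therefore $\langle\mathcal O^2\rangle\ge1-C\kappa-o(1)\ge0.9$.

Finally we use the construction of Horsch and von der Linden [21]. Choose $\Psi$ real, and let $\mathcal O'$ be $\mathcal O$ compressed to the physical space $n_i\ge0$. Then $\|(\mathcal O-\mathcal O')\Psi\|\le C/(g\bar n)$. The operator $\mathcal O'$ is purely imaginary, so

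$$
\Psi_\pm=\frac1{\sqrt2}\Big(\Psi\pm\frac{\mathcal O'\Psi}{\|\mathcal O'\Psi\|}\Big)
$$

are normalized time reverses of each other, with $\pm\langle\mathcal O\rangle=\|\mathcal O'\Psi\|\ge0.9$. Their excess energy is bounded by the expectation of $[\mathcal O',[H,\mathcal O']]$. This is a sum of $O(L^2)$ local terms, each of order $L^{-4}$ at fixed parameters. Part (a), and with it the theorem, is proved. ∎

## V. Experimental signatures and summary

The three parts of the theorem correspond to three measurements. The boson chirality can be read from time-of-flight images [12]. The matrix $\varrho(\mathbf k)$ of the bare fermions is accessible to state tomography [22]. Equation (5) is the density response used in the Středa method for trapped gases [23]. Parts (b) and (c) need only a small excess energy density, and not the exact ground state.

The result has definite limits. It requires negative $J_{B,2}$, weak $J_{B,1}$, nonzero $J_{F,2}$ and a large filling. It does not confirm the Mott-regime phase diagram of Ref. [4]. The exponents in (3) are not optimized and are far from experimental values. The Chern number in (b) is an exact integer, defined at momentum resolution $g^p$. The Hall coefficient is shown to be an integer only up to $O(g^p)$, with $p$ arbitrary. We do not claim a many-body gap, since the bosons are expected to be superfluid.

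In summary, the uniform Bose-Fermi Hubbard model on the hexagonal lattice has a spontaneous QAH ground state at half fermion filling, for every fixed nonzero $U/V$ in the regime (3). This includes the value $U/V=1/2$ used in Ref. [4]. The flux comes from the third moment of the boson phase fluctuations, and the fermions select the relative chirality that opens a topological gap. No mean-field assumption enters the argument.
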